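\documentclass[12pt,a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Density functions for filtrations via superadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Das and Truong on the existence, log-concavity, continuity and integral representation of the density function of a filtration of graded ideals. In a standard graded domain of dimension $d$, the $(d-1)$-th root of the Hilbert function of a filtration becomes superadditive on its support once degrees are shifted by $d-1$. The theorem then follows from Fekete's lemma. The proof uses neither Newton-Okounkov bodies nor any result on the growth of semigroups, and it also expresses the density function as a supremum.
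\end{abstract}

\maketitle

\section{Introduction}

A density function records how an asymptotic invariant of a graded object is spread over the degrees. Trivedi \cite{Tri18} brought such functions into commutative algebra for the Hilbert-Kunz multiplicity. Das, Roy and Trivedi \cite{DRT25} attached them to Noetherian filtrations and their saturations, and Das and Truong \cite{DT26} recently treated all filtrations.

Let $R$ be a standard graded domain of dimension $d\geq 2$ over an algebraically closed field $k$, and let $\II=\{I_n\}_{n\in\NN}$ be a filtration of nonzero graded ideals. The object of study is
\[
f_{\II}(x)=\limsup_{n\to\infty}\frac{\dim_k (I_n)_{\lfloor xn\rfloor}}{n^{d-1}/d!},\qquad x\geq 0.
\]
The main theorem of \cite{DT26}, stated below as Theorem \ref{main}, says that this is a limit except possibly at the Waldschmidt constant $\alpha_{\II}$. It also says that $f_{\II}$ is zero to the left of $\alpha_{\II}$, that it is monotone, log-concave and continuous to the right, and that the limit commutes with integration. The purpose of this note is to prove all of this more simply.

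\subsection*{The approach through Newton-Okounkov bodies}
Das and Truong attach a semigroup of lattice points to each rational slope $x>\alpha_{\II}$. A theorem of Kaveh and Khovanskii \cite[Corollary 1.16]{KK12} gives its growth as the volume of a convex body divided by a lattice index. They then pass from an arithmetic progression of integers $n$ to all $n$, prove that the index does not depend on the slope, apply the Brunn-Minkowski inequality to the convex bodies, and pass from rational to real slopes.

This method goes back to Okounkov \cite{Oko96,Oko03} and was developed in \cite{LM09} and \cite{KK12}. The closest earlier results are those of Boucksom and Chen \cite{BC11} on filtered linear series and of Cid-Ruiz, Mohammadi and Monin \cite{CMM24} on multigraded algebras. With a suitable valuation, as in \cite{LM09} and \cite{BC11}, the index equals one and the argument becomes shorter. In each of these works, however, the limit comes from the growth theorem for semigroups. That theorem rests on Khovanskii's description of finitely generated semigroups \cite{Kho92}, together with an exhaustion by finitely generated subsemigroups.

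\subsection*{Limit existence and superadditivity}
We apply the Brunn-Minkowski inequality in a fixed degree, before taking any limit. It then yields the existence of the limit as well as its concavity, and the growth theorem is no longer needed. Put $r=d-1$. Proposition \ref{product} states that
\begin{equation}\label{key}
\big(\dim_k R_rVW\big)^{1/r}\ \geq\ (\dim_k V)^{1/r}+(\dim_k W)^{1/r}
\end{equation}
for all nonzero subspaces $V\subseteq R_a$ and $W\subseteq R_b$. The factor $R_r$ costs only a constant shift in degree. Hence, for every real $x>\alpha_{\II}$, the sequence
\[
n\longmapsto\big(\dim_k (I_n)_{\lfloor xn\rfloor-r}\big)^{1/r}
\]
is superadditive for large $n$, and Fekete's lemma applies. All slopes and all integers $n$ are handled at once, and no lattice index occurs.

The ingredients of \eqref{key} are known. Counting dimensions by leading exponents at a smooth point, and combining the count with the Brunn-Minkowski inequality, is Okounkov's idea. Valuations are also used to compare products of subspaces with sumsets in \cite{BCZ18}. The lattice inequality we need is due to Iglesias, Yepes Nicol\'as and Zvavitch \cite{IYZ20}. It follows from the Brunn-Minkowski inequality for unions of boxes, whose short proof by Hadwiger and Ohmann \cite{HO56} we include. Our contribution is the inequality \eqref{key} and its use in place of the growth theorem; we do not know an earlier source for either. The only facts used without proof are textbook ones: the Hilbert polynomial, power series expansion at a smooth point, Fekete's lemma, the regularity of concave functions of one variable, and dominated convergence.

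Section \ref{sumsets} contains the lattice inequality, and Section \ref{filtrations} proves the main theorem. Section \ref{further} records some by-products: a supremum formula for $f_{\II}$, approximation by truncated filtrations, and the extension to any ground field.

\section{Sumsets of lattice points}\label{sumsets}

Fix an integer $r\geq 1$. A \emph{box} in $\RR^r$ is a product of $r$ compact intervals of positive length. Both results of this section are known.

\begin{theorem}[Brunn-Minkowski inequality for boxes]\label{BM}
Let each of $X,Y\subset\RR^r$ be a nonempty finite union of boxes with disjoint interiors. Then
\[
\vol(X+Y)^{1/r}\geq \vol(X)^{1/r}+\vol(Y)^{1/r}.
\]
\end{theorem}
\begin{proof}
Following \cite{HO56}, we induct on the total number of boxes. If $X$ and $Y$ are single boxes with sides $a_i$ and $b_i$, the claim is the inequality
\[
\prod_{i=1}^r\Big(\frac{a_i}{a_i+b_i}\Big)^{1/r}+\prod_{i=1}^r\Big(\frac{b_i}{a_i+b_i}\Big)^{1/r}\leq 1,
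\]
which follows on bounding each geometric mean by the arithmetic mean.

Otherwise we may assume that $X$ has at least two boxes. A hyperplane orthogonal to a coordinate axis separates the interiors of two of them. It cuts $X$ into unions $X^-$ and $X^+$, each with fewer boxes than $X$. Put $\theta=\vol(X^-)/\vol(X)\in(0,1)$. Cut $Y$ by a parallel hyperplane into $Y^-$ and $Y^+$, on the corresponding sides, so that $\vol(Y^-)=\theta\vol(Y)$. Neither part has more boxes than $Y$. The subsets $X^-+Y^-$ and $X^++Y^+$ of $X+Y$ lie on opposite sides of a hyperplane, so induction gives
\[
\vol(X+Y)\geq\big(\theta+(1-\theta)\big)\big(\vol(X)^{1/r}+\vol(Y)^{1/r}\big)^r.\qedhere
\]
\end{proof}

\begin{corollary}[\cite{IYZ20}]\label{lattice}
If $A,B\subset\ZZ^r$ are finite and nonempty, then
\[
\big(\#(A+B+\{0,1\}^r)\big)^{1/r}\geq(\#A)^{1/r}+(\#B)^{1/r}.
\]
\end{corollary}
\begin{proof}
Let $Q=[0,1]^r$. Then $Q+Q=\{0,1\}^r+Q$, and $\vol(C+Q)=\#C$ for every finite $C\subset\ZZ^r$. Apply Theorem \ref{BM} to $A+Q$ and $B+Q$.
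\end{proof}

\section{Density functions of filtrations in a standard graded domain}\label{filtrations}

\subsection{Setup}\label{setup}
In this section $R=\bigoplus_{m\geq0}R_m$ is a Noetherian standard graded domain of dimension $d\geq2$, and $R_0=k$ is an algebraically closed field. We put $r=d-1$ and write $e(R)$ for the multiplicity of $R$, so that
\begin{equation}\label{hilbert}
\dim_k R_m=\frac{e(R)}{r!}\,m^r+O(m^{r-1}).
\end{equation}
Graded components of negative degree are zero. A product of $k$-subspaces of $R$ means the span of the products of their elements.

\begin{definition}
A \emph{filtration} $\II=\{I_n\}_{n\in\NN}$ is a descending chain of graded ideals with $I_0=R$ and $I_pI_q\subseteq I_{p+q}$ for all $p,q\in\NN$. We always assume that every $I_n$ is nonzero. Its \emph{density function} is
\[
f_{\II}(x)=\limsup_{n\to\infty}f_n(x),\qquad\text{where}\quad f_n(x)=\frac{\dim_k(I_n)_{\lfloor xn\rfloor}}{n^{d-1}/d!}\quad\text{for }x\geq0.
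\]
\end{definition}

Let $\alpha(I_n)$ be the least degree of a nonzero form in $I_n$. As $R$ has no zerodivisors, $\alpha(I_{p+q})\leq\alpha(I_p)+\alpha(I_q)$. Fekete's lemma \cite{Fek23} therefore allows us to define the \emph{Waldschmidt constant}
\[
\alpha_{\II}=\lim_{n\to\infty}\frac{\alpha(I_n)}{n}=\inf_{n\geq1}\frac{\alpha(I_n)}{n}.
\]

\subsection{Main Theorem}
The following is \cite[Theorem 3.4]{DT26}, with part $(iii)$ in a slightly stronger form. In that paper, log-concavity refers both to the concavity of $\log f_{\II}$ and to the inequality displayed in $(iii)$. We prove both.

\begin{theorem}\label{main}
Every filtration $\II$ as in Setup \ref{setup} has the following properties.
\begin{enumerate}[$(i)$]
\item If $x\geq0$ and $x\neq\alpha_{\II}$, then $f_n(x)$ converges to $f_{\II}(x)$.
\item If $0\leq x<\alpha_{\II}$, then $f_{\II}(x)=0$. If $x>\alpha_{\II}$, then
\[
d\,e(R)\,(x-\alpha_{\II})^{d-1}\leq f_{\II}(x)\leq d\,e(R)\,x^{d-1}.
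\]
\item On $(\alpha_{\II},\infty)$ the function $f_{\II}$ is strictly increasing, the functions $f_{\II}^{1/(d-1)}$ and $\log f_{\II}$ are concave, and
\[
f_{\II}(x+y)^{1/(d-1)}\geq f_{\II}(x)^{1/(d-1)}+f_{\II}(y)^{1/(d-1)}\qquad\text{for all }x,y>\alpha_{\II}.
\]
\item The function $f_{\II}$ is continuous on $\RR_{\geq0}\setminus\{\alpha_{\II}\}$, and it is differentiable at all but countably many points.
\item For each real $y>0$,
\[
\int_0^yf_{\II}(x)\,dx=\lim_{n\to\infty}\frac{\sum_{m=0}^{\lfloor yn\rfloor}\dim_k(I_n)_m}{n^d/d!}.
\]
\end{enumerate}
\end{theorem}

\subsection{Products of subspaces}

\begin{proposition}\label{product}
If $V\subseteq R_a$ and $W\subseteq R_b$ are nonzero $k$-subspaces, then
\[
\big(\dim_k R_rVW\big)^{1/r}\geq(\dim_kV)^{1/r}+(\dim_kW)^{1/r}.
\]
\end{proposition}
\begin{proof}
Fix $0\neq z\in R_1$. The ring $S=k[R_1/z]$ is the coordinate ring of an affine chart of $\operatorname{Proj}R$, which is a variety of dimension $r$. Let $\pp\subset S$ be the maximal ideal of a smooth point \cite[Theorem I.5.3]{Har77}. Since $S/\pp=k$ and $1\in R_1/z$, the ideal $\pp$ is generated by elements of $R_1/z$. Among these choose $t_1,\ldots,t_r$ forming a basis of $\pp/\pp^2$. Completion at $\pp$ embeds $S$ in the power series ring $k[[t_1,\ldots,t_r]]$.

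For $0\neq s\in S$, let $\nu(s)\in\NN^r$ be the lexicographically least exponent in the expansion of $s$. Then $\nu(ss')=\nu(s)+\nu(s')$. For a finite-dimensional subspace $U\subseteq S$, write $\nu(U)$ for the set of values of $\nu$ on $U\setminus\{0\}$. We have
\[
\#\nu(U)=\dim_kU.
\]
Indeed, if $U\neq0$ and $\gamma=\min\nu(U)$, then the elements of $U$ whose coefficient of $t^\gamma$ vanishes form a hyperplane $U'$ with $\nu(U')=\nu(U)\setminus\{\gamma\}$, and we conclude by induction.

Put $A=\nu(V/z^a)$ and $B=\nu(W/z^b)$. Each monomial $t^\epsilon$ with $\epsilon\in\{0,1\}^r$ is a product of $r$ factors taken from $\{1,t_1,\ldots,t_r\}\subset R_1/z$, so it lies in $R_r/z^r$. Therefore
\[
\nu\big(R_rVW/z^{r+a+b}\big)\supseteq A+B+\{0,1\}^r,
\]
and Corollary \ref{lattice} finishes the proof.
\end{proof}

\subsection{A superadditive function}
For $n\in\NN$ and $u\in\RR$, define
\[
h(n,u)=\big(\dim_k(I_n)_{\lfloor u\rfloor-r}\big)^{1/r}.
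\]
Multiplication by a nonzero linear form is injective. Hence $h(n,u)$ is nondecreasing in $u$, and it is positive exactly when $u\geq\alpha(I_n)+r$. In particular, if $x>\alpha_{\II}$, then $h(n,xn)>0$ for all large $n$. Put $\kappa=(e(R)/r!)^{1/r}$. From $I_n\subseteq I_0=R$ and \eqref{hilbert} we get
\begin{equation}\label{upper}
h(n,u)\leq h(0,u),\qquad\text{and}\qquad\lim_{n\to\infty}\frac{h(0,yn)}{n}=\kappa y\quad\text{for }y>0.
\end{equation}

\begin{lemma}\label{super}
If $h(p,u)>0$ and $h(q,v)>0$, then $h(p+q,u+v)\geq h(p,u)+h(q,v)$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{product} to $V=(I_p)_{\lfloor u\rfloor-r}$ and $W=(I_q)_{\lfloor v\rfloor-r}$. The space $R_rVW$ lies in $(I_{p+q})_{\lfloor u\rfloor+\lfloor v\rfloor-r}$, so
\[
h(p,u)+h(q,v)\leq h(p+q,\lfloor u\rfloor+\lfloor v\rfloor)\leq h(p+q,u+v).\qedhere
\]
\end{proof}

\subsection{Existence and concavity of the shifted limit}
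For $x>\alpha_{\II}$, define
\[
g(x)=\sup_{n\geq1}\frac{h(n,xn)}{n}.
\]

\begin{proposition}\label{limit}
The function $g$ has the following properties.
\begin{enumerate}[$(i)$]
\item For $x>\alpha_{\II}$, the ratio $h(n,xn)/n$ converges to $g(x)$, and $0<g(x)\leq\kappa x$.
\item It is concave, and hence continuous, on $(\alpha_{\II},\infty)$.
\item For $x>\alpha_{\II}$ and $y>0$, we have $g(x+y)\geq g(x)+\kappa y$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(i)$ This is Fekete's argument. Put $a_n=h(n,xn)$, and choose $N$ such that $a_n>0$ for all $n\geq N$. Fix $p\geq1$ with $a_p>0$. Write $n\geq N$ as $n=s+jp$ with $N\leq s<N+p$. Applying Lemma \ref{super} $j$ times gives $a_n\geq a_s+ja_p\geq ja_p$. Since $j/n\to1/p$, we obtain $\liminf a_n/n\geq a_p/p$. Taking the supremum over $p$ shows that $a_n/n\to g(x)>0$. The upper bound follows from \eqref{upper}.

$(ii)$ Let $\alpha_{\II}<x<y$ and $0<\lambda<1$, and put $w=\lambda x+(1-\lambda)y$. With $p=\lceil\lambda n\rceil$ and $q=n-p$ we have $wn\geq xp+yq$. For large $n$, Lemma \ref{super} gives
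\[
h(n,wn)\geq h(p+q,xp+yq)\geq h(p,xp)+h(q,yq).
\]
Dividing by $n$ and letting $n\to\infty$ yields $g(w)\geq\lambda g(x)+(1-\lambda)g(y)$.

$(iii)$ For large $n$, Lemma \ref{super} gives $h(n,(x+y)n)\geq h(n,xn)+h(0,yn)$. Divide by $n$ and use \eqref{upper}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ If $x<\alpha_{\II}$, then $xn<\alpha(I_n)$, and so $f_n(x)=0$, for all $n\geq1$. Now let $x>\alpha_{\II}$. By definition, $f_n(x)=d!\,\big(h(n,xn+r)/n\big)^r$. For $\varepsilon>0$ and $n\geq r/\varepsilon$,
\[
h(n,xn)\leq h(n,xn+r)\leq h(n,(x+\varepsilon)n).
\]
After division by $n$, the outer terms tend to $g(x)$ and $g(x+\varepsilon)$. Since $g$ is continuous and $\varepsilon$ is arbitrary, $f_n(x)$ converges, and
\begin{equation}\label{fg}
f_{\II}(x)=d!\,g(x)^r\qquad\text{for }x>\alpha_{\II}.
\end{equation}

$(ii)$ The vanishing has just been shown. For $\alpha_{\II}<x'<x$, Proposition \ref{limit} gives $\kappa(x-x')\leq g(x)\leq\kappa x$. Let $x'$ decrease to $\alpha_{\II}$, and use \eqref{fg} together with $d!\,\kappa^r=d\,e(R)$.

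$(iii)$ By Proposition \ref{limit}, the function $g$ is positive, strictly increasing and concave, so $\log g$ is concave too. For $x,y>\alpha_{\II}$, the same proposition gives
\[
g(x+y)\geq g(x)+\kappa y\geq g(x)+g(y).
\]
All the assertions now follow from \eqref{fg}.

$(iv)$ A concave function on an open interval is continuous, and it is differentiable outside a countable set \cite[Theorems 1.1 and 1.4]{Gru07}. Apply this to $g$, and recall that $f_{\II}=0$ on $[0,\alpha_{\II})$.

$(v)$ The function $f_n$ is constant on each interval $[m/n,(m+1)/n)$, so
\[
\frac{\sum_{m=0}^{\lfloor yn\rfloor}\dim_k(I_n)_m}{n^d/d!}=\int_0^{(\lfloor yn\rfloor+1)/n}f_n(x)\,dx.
\]
The upper endpoint is at most $y+1$ and tends to $y$. On $[0,y+1]$ the functions $f_n$ are uniformly bounded by \eqref{hilbert}, and they converge to $f_{\II}$ away from $\alpha_{\II}$. Dominated convergence completes the proof.
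\end{proof}

\section{A supremum formula, truncated filtrations and other ground fields}\label{further}

\subsection{A supremum formula}
The proof also shows that the density function bounds the Hilbert function of every ideal of the filtration, with no error term.

\begin{corollary}\label{sup}
In Setup \ref{setup}, for all $x\geq0$,
\[
f_{\II}(x)\geq\sup_{n\geq1}\frac{\dim_k(I_n)_{\lfloor xn\rfloor-d+1}}{n^{d-1}/d!},
\]
with equality if $x\neq\alpha_{\II}$. In particular, for all $n\geq1$ and $m\geq0$,
\[
\dim_k(I_n)_m\leq\frac{n^{d-1}}{d!}\,f_{\II}\Big(\frac{m+d-1}{n}\Big).
\]
\end{corollary}
\begin{proof}
For $x>\alpha_{\II}$ the equality is \eqref{fg}. For $x\leq\alpha_{\II}$ the supremum is zero, and so is $f_{\II}(x)$ when $x<\alpha_{\II}$. For the last assertion, take $x=(m+d-1)/n$.
\end{proof}

\subsection{Approximation by truncations}
For $a\geq1$, let $\II^{[a]}$ be the filtration generated by $I_1,\ldots,I_a$. Its $n$-th ideal is contained in $I_n$, and equals $I_n$ when $n\leq a$. The pointwise convergence in \cite[Theorem 4.1]{DT26} is now immediate.

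\begin{corollary}
If $x\geq0$ and $x\neq\alpha_{\II}$, then $f_{\II^{[a]}}(x)\to f_{\II}(x)$ as $a\to\infty$.
\end{corollary}
\begin{proof}
Corollary \ref{sup}, applied to $\II^{[a]}$, gives
\[
\max_{1\leq n\leq a}\frac{\dim_k(I_n)_{\lfloor xn\rfloor-d+1}}{n^{d-1}/d!}\leq f_{\II^{[a]}}(x)\leq f_{\II}(x).
\]
By the same corollary, applied to $\II$, the left side tends to $f_{\II}(x)$.
\end{proof}

\subsection{Weaker hypotheses}

\begin{remark}
The inclusions $I_{n+1}\subseteq I_n$ were not used in Section \ref{filtrations}. Thus Theorem \ref{main} holds for every family of nonzero graded ideals with $I_0=R$ and $I_pI_q\subseteq I_{p+q}$.
\end{remark}

\begin{remark}
Theorem \ref{main} also holds over an arbitrary field $k$. Only Proposition \ref{product} needs a change. Choose a maximal ideal $\pp\subset S$ with $S_{\pp}$ regular, and regular parameters $t_1,\ldots,t_r\in\pp$. Choose $b_1,\ldots,b_\delta\in S$ lifting a $k$-basis of $k'=S/\pp$, and an integer $c$ such that $R_c/z^c$ contains all $b_jt^\epsilon$ with $\epsilon\in\{0,1\}^r$.

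The associated graded ring of $S_{\pp}$ is a polynomial ring over $k'$ in the classes of the $t_i$. Let $\nu(s)$ be the lexicographically least exponent in the initial form of $s$, and order $\NN^r$ first by total degree and then lexicographically. Then $\nu$ filters each finite-dimensional $k$-subspace $U\subseteq S$, and taking leading coefficients embeds each successive quotient in $k'$. Hence $\dim_kV\leq\delta\,\#A$ and $\dim_kW\leq\delta\,\#B$. For $U=R_cVW/z^{c+a+b}$, the factors $b_j$ show that the quotient at each point of $A+B+\{0,1\}^r$ is all of $k'$. So
\[
\dim_kR_cVW\geq\delta\,\#(A+B+\{0,1\}^r),
\]
and Corollary \ref{lattice} gives Proposition \ref{product} with $R_c$ in place of $R_r$. The rest of Section \ref{filtrations} applies with degrees shifted by $c$ instead of $r$.
\end{remark}

\end{document}
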